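\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Skew-symmetric descent at the prime 2]{On skew-symmetric descent and equivariant Tamagawa numbers of elliptic curves at the prime 2}
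\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct skew-symmetric models for $2$-adic Selmer complexes of elliptic curves over non-commutative group rings and prove a descent formula for them. We use these results to show that, under explicit hypotheses on reduction and on the $2$-adic Galois image, the classical conjecture of Birch and Swinnerton-Dyer implies the full equivariant Tamagawa number conjecture for biquadratic and triquadratic extensions and for dihedral extensions of degree eight. It also implies the $2$-part of that conjecture for extensions with group $S_4$ or $S_5$. The base field and the Mordell--Weil ranks are arbitrary, and the Tate--Shafarevich groups may have even order.
\end{abstract}

\subjclass[2020]{Primary 11G40; Secondary 11R33, 19B28}
\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $L/K$ be a finite Galois extension with group $G$. The equivariant Tamagawa number conjecture of Burns and Flach \cite{BF} predicts that the leading terms at $s=1$ of the Artin twists of $L(E,s)$ satisfy congruences at the primes dividing $|G|$. When these functions vanish at $s=1$, the congruences relate derivatives of different orders. Burns and Venjakob developed the descent theory of \cite{BV} in order to derive such relations, at odd primes, from the main conjecture of non-commutative Iwasawa theory. The congruences have since been made explicit, and in some cases proved or tested numerically, by Bley \cite{Bley}, by Burns, Macias Castillo and Wuthrich \cite{BMW} and by Burns and Macias Castillo \cite{BM}. They are generally regarded as going beyond the conjecture of Birch and Swinnerton-Dyer over the subfields of $L$ (compare the work of Dokchitser, Evans and Wiersema \cite{DEW}).

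In this article we show that, for several groups $G$, the congruences at $2$ follow from the classical conjecture. The main result is Theorem \ref{formula}. For a $2$-group $G$, and under the hypotheses of \S\ref{hyp}, it identifies the $2$-adic equivariant Tamagawa number, on permutation characters and modulo squares and powers of $2$, with the analytic orders of the Tate--Shafarevich groups over the intermediate fields. The classical conjecture makes these orders squares, and an odd square is congruent to $1$ modulo $8$. This is enough to force every predicted congruence at $2$ when $G$ is $(\Z/2\Z)^2$, $(\Z/2\Z)^3$, the dihedral group of order eight, $S_4$ or $S_5$ (Theorem \ref{main}). The argument uses no $p$-adic $L$-function and no semisimplicity hypothesis.

This falls well short of the ultimate aims of \cite{BV}. We prove neither the main conjecture nor any new case of the conjecture of Birch and Swinnerton-Dyer. Theorem \ref{main} reduces one conjecture to another, and the method gives no information modulo $16$.

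Several of the ideas that we use are due to others. Skew-Hermitian models of Selmer complexes were introduced, at odd primes, by Mazur and Rubin \cite{MRorg}, and were studied for non-abelian groups by Burns and Macias Castillo \cite{BMorg}. At the prime $2$ such models do not follow from duality alone, as the examples of Poonen and Stoll \cite{PS} show. We construct them from the auxiliary primes and transverse local conditions of \cite{MRks}, regarding a Selmer group as an intersection of isotropic submodules in the manner of Poonen and Rains \cite{PR}. Our use of permutation characters and of Birch--Swinnerton-Dyer quotients modulo squares follows T.~and V.~Dokchitser \cite{DD}. The comparison of periods rests on a theorem of Taylor \cite{Taylor}.

The article is organised as follows. In \S\ref{prel} we fix notation, and in \S\ref{statement} we state the two $K$-theoretical results. These are proved in \S\ref{descent}, and \S\ref{local} contains two local computations. In \S\ref{field} we give the arithmetic hypotheses and find the auxiliary primes, and in \S\ref{selmer} we construct the skew-symmetric model. In \S\ref{etn} we combine these results to compute equivariant Tamagawa numbers.

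\bigskip
\centerline{\bf Part I: $K$-theory}

\section{Preliminaries}\label{prel}

\subsection{$K$-groups}
Let $G$ be a finite group. We use reduced norms to identify $K_1(\C_p[G])$ with $\prod_{\Irr(G)}\C_p^\times$, and we regard its elements as homomorphisms $\chi\mapsto x(\chi)$ on the group of virtual characters of $G$. The connecting homomorphism
\[ \partial_G: K_1(\C_p[G])\to K_0(\Z_p[G],\C_p[G]) \]
is surjective, and its kernel consists of the reduced norms of the units of $\Z_p[G]$. Unless we say otherwise, $p=2$.

For a subgroup $H$ of $G$ we write $1_H^G$ for the character of $\Q[G/H]$. We say that $G$ is of \emph{permutation type} if every irreducible character of $G$ is an integral linear combination of the characters $1_H^G$. In this case $\Q[G]$ is a product of matrix algebras over $\Q$. Symmetric groups, elementary abelian $2$-groups and the dihedral group of order eight are all of permutation type.

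\subsection{Functions on subgroups}
We write $\mathcal F(G)$ for the group of $\C_2^\times$-valued functions on the set of conjugacy classes of subgroups of $G$. Each $x$ in $K_1(\C_2[G])$ defines an element $[x]$ of $\mathcal F(G)$ by
\[ [x](H):=x(1_H^G). \]
If $x$ is the class of an automorphism $\lambda$ of a $\C_2[G]$-module $V$, then $[x](H)=\det(\lambda\mid V^H)$. If $x$ is the class of a unit of $\C_2[G]$, then $[x](H)$ is the determinant of that unit on $\C_2[G/H]$.

We set $\mathcal S:=2^{\Z}(1+8\Z_2)$ and note that $\mathcal S$ contains every square in $\Q_2^\times$. We call an element of $\mathcal F(G)$ \emph{negligible} if it is the product of an $\mathcal S$-valued function and a function $[u]$ with $u\in\Z_2[G]^\times$. We write $f\sim f'$ if $f/f'$ is negligible. The class of $[x]$ under this relation depends only on $\partial_G(x)$.

If $D$ is a subgroup of $G$ and $f\in\mathcal F(D)$, then we set
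\[ (\ind_D^Gf)(H):=\prod_{g\in D\backslash G/H}f(D\cap gHg^{-1}). \]
By Mackey's formula this is compatible with induction on $K_1$. Hence $\ind_D^G$ preserves negligible functions.

\subsection{Skew complexes}\label{skewdef}
Let $P$ and $P'$ be free $\Z_2[G]$-modules of the same finite rank $n$, and let $C=[P\xrightarrow{d}P']$ be a complex in degrees $1$ and $2$. A \emph{skew structure} on $C$ is a perfect $G$-invariant pairing $\langle\ ,\ \rangle:P\times P'\to\Z_2$ such that
\[ \langle x,dy\rangle=-\langle y,dx\rangle\qquad\text{for all }x,y\in P. \]
Such a pairing identifies $\Q_2\otimes H^2(C)$ with the dual of $\Q_2\otimes H^1(C)$.

A non-degenerate $G$-invariant symmetric form $h$ on $\C_2\otimes H^1(C)$ therefore gives an isomorphism $\C_2\otimes H^1(C)\cong\C_2\otimes H^2(C)$. After a choice of splittings, this combines with $d$ to give an isomorphism $\lambda:\C_2\otimes P\cong\C_2\otimes P'$. The Euler characteristic
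\[ \chi(C,h):=(P,\lambda,P')\in K_0(\Z_2[G],\C_2[G]) \]
is independent of the splittings.

\section{Statement of the main results in Part I}\label{statement}

The first result computes $\chi(C,h)$, up to a negligible function, from rational cohomology alone.

\begin{thm}\label{skewdescent}
Let $C$ have a skew structure, and let $h$ be as in \S\ref{skewdef}. Then $\chi(C,h)=\partial_G(\rho)$ for an element $\rho$ which satisfies
\[ [\rho](H)\in\Q_2^{\times2}\cdot\disc\big(|H|^{-1}h\mid \Q_2\otimes H^1(C)^H\big) \]
for every subgroup $H$ of $G$. Here the discriminant is taken with respect to any $\Q_2$-basis. In addition, the $\Z_2$-rank of $H^1(C)^H$ is congruent to $n[G:H]$ modulo $2$.
\end{thm}

The second result shows that, for small groups, nothing is lost by discarding negligible functions.

\begin{thm}\label{exact}
Let $G$ be of permutation type, and let $x$ belong to $\prod_{\Irr(G)}\Z_2^\times$.
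\begin{itemize}
\item[(i)] If $[x]$ is negligible, then $\partial_G(x)=\partial_G(y^2)$ for some $y$ in $\prod_{\Irr(G)}\Z_2^\times$.
\item[(ii)] If $[x]$ is negligible and $16\nmid|G|$, then $\partial_G(x)=0$.
\item[(iii)] If $G$ is $S_4$ or $S_5$, and the restriction of $\partial_G(x)$ to a Sylow $2$-subgroup vanishes, then $\partial_G(x)=0$.
\end{itemize}
\end{thm}

\begin{remark}\label{four}
Let $G=(\Z/2\Z)^2$. By Fourier inversion, an element $x$ of $\prod_{\Irr(G)}\Z_2^\times$ lies in $\Z_2[G]$ if and only if $\sum_\chi\chi(g)x(\chi)\equiv0\pmod 4$ for all $g$. This is equivalent to $\prod_\chi x(\chi)\equiv1\pmod4$. So $\partial_G(x)=0$ if and only if $[x](\{1\})\equiv 1\pmod 4$.
\end{remark}

\section{Descent for skew complexes}\label{descent}

\subsection{The proof of Theorem \ref{skewdescent}}
We set $V:=\Q_2\otimes\ker(d)$ and choose a $G$-stable complement $W$ to $V$ in $\Q_2\otimes P$. The form $b(x,y):=\langle x,dy\rangle$ is alternating and has radical $V$. It is therefore non-degenerate on $W$. Since it is $G$-invariant, it is also non-degenerate on each space $W^H$. Hence $W^H$ has even dimension, which proves the assertion about ranks.

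We identify $P'$ with the dual of $P$ and use the splittings given by the decomposition $V\oplus W$. Then $\lambda$ is the isomorphism attached to the bilinear form $B:=h\oplus b|_W$ on $\C_2\otimes P$.

Now fix a $\Z_2[G]$-basis $e_1,\dots,e_n$ of $P$, and let $B_0$ be the form for which the vectors $ge_i$ are orthonormal. This form defines a $\Z_2[G]$-isomorphism $\lambda_0:P\cong P'$. So we may take $\rho$ to be the class of $\lambda_0^{-1}\lambda$.

The sums over the $H$-orbits of the vectors $ge_i$ form a basis of $P^H$ that is orthonormal for $|H|^{-1}B_0$. Thus $[\rho](H)$ is the discriminant of $|H|^{-1}B$ in this basis. Passing to a $\Q_2$-basis adapted to $V^H\oplus W^H$ multiplies the discriminant by a square in $\Q_2^\times$. The contribution of $W^H$ is then the square of a Pfaffian, and the contribution of $V^H$ is the stated discriminant. \qed

\subsection{The proof of Theorem \ref{exact}}
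Suppose that $[x]$ is negligible. After multiplying $x$ by the reduced norm of a unit of $\Z_2[G]$, we may assume that $[x]$ takes values in $\mathcal S\cap\Z_2^\times=1+8\Z_2$. Since $G$ is of permutation type, each $x(\chi)$ is a product of integral powers of these values. So $x(\chi)\in1+8\Z_2=\Z_2^{\times2}$ for all $\chi$, which proves (i).

Let $\mathfrak M\cong\prod_\chi M_{\chi(1)}(\Z_2)$ be a maximal order that contains $\Z_2[G]$. One has $|G|\mathfrak M\subseteq\Z_2[G]$ by \cite[(27.1)]{CR}. If $16\nmid|G|$, then $1+8\mathfrak M$ is therefore a subgroup of $\Z_2[G]^\times$. It contains the element $(\mathrm{diag}(x(\chi),1,\dots,1))_\chi$, whose reduced norm is $x$. This proves (ii).

For (iii) we note that $\xi:=\partial_G(x)$ has finite $2$-power order, since $x^{2^k}\in 1+2|G|\mathfrak M$ for large $k$. By Solomon's induction theorem there is an identity $m\cdot1_G=\sum_Jm_J1_J^G$, with $m$ odd, in which each $J$ is a $2$-hyperelementary subgroup of $G$. Since $(\ind_J^G\res_J^Gx)(\chi)=x(\chi\cdot1_J^G)$, one has
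\[ m\xi=\sum_Jm_J\ind_J^G\res_J^G\xi. \]
It is thus enough to show that $\res_J^G\xi=0$ for each maximal $2$-hyperelementary subgroup $J$. If $J$ is a $2$-group, this holds by assumption.

Otherwise $J$ is $S_3$, $S_3\times\Z/2\Z$ or the Frobenius group of order $20$. Write $J=J_0\rtimes J_1$, with $J_0$ of order $3$ or $5$ and $J_1$ a $2$-group. Then $\Z_2[J]=\Z_2[J/J_0]\times A$, where $A$ is respectively $M_2(\Z_2)$, $M_2(\Z_2[\Z/2\Z])$ or $M_4(\Z_2)$. In each case the reduced norm maps $A^\times$ onto the unit group of the maximal order in the centre of $\Q_2\otimes A$. Hence the $A$-component of the torsion element $\res_J^G\xi$ vanishes. Its remaining component is identified with $\res_{J_1}^G\xi$ by the isomorphism $J_1\cong J/J_0$, and so also vanishes. \qed

\section{Local functions}\label{local}

The two results of this section will be applied to decomposition groups. The first deals with unramified places.

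\begin{lem}\label{cyclic}
Let $D$ be a cyclic $2$-group. Then the following elements of $\mathcal F(D)$ are negligible:
\begin{itemize}
\item[(i)] the function $[x]$, for any $x$ in $\Q_2[D]^\times$;
\item[(ii)] the function $H\mapsto|\Phi^H|$, for any finite $D$-module $\Phi$ of odd order.
\end{itemize}
\end{lem}

\begin{proof}
Let $\sigma$ generate $D$, and let $\zeta_k$ be a root of unity of order $2^k$. We first show that both functions have the form
\begin{equation}\label{shape}
H\mapsto\prod_{2^k\le[D:H]}n_k,\qquad n_0,n_1\in\Q_2^\times,\quad n_k\in2^\Z(1+2^k\Z_2)\ \text{ for }k\ge2.
\end{equation}
In case (i), $n_k$ is the norm to $\Q_2$ of the image of $x$ under $\sigma\mapsto\zeta_k$, and for $k\geq2$ the norm group of $\Q_2(\zeta_k)$ is $2^\Z(1+2^k\Z_2)$. In case (ii), the decomposition $\Z[\frac12][D]=\prod_k\Z[\frac12][\zeta_k]$ gives $\Phi=\bigoplus_k\Phi_k$, and $n_k=|\Phi_k|$. This is congruent to $1$ modulo $2^k$ because $\langle\zeta_k\rangle$ acts freely on $\Phi_k\setminus\{0\}$.

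Now take any function of the form (\ref{shape}). We may assume that each $n_k$ is a unit, and we set $n_k=1$ if $2^k>|D|$. The element
\[ u:=\tfrac12(n_0+n_1)+\tfrac12(n_0-n_1)\sigma \]
is a unit of $\Z_2[D]$, and after dividing by $[u]$ we have $n_0=n_1=1$. If $|D|\ge4$, then the unit $1+\sigma-\sigma^3$ has $n_0=n_1=1$ and $n_2=5$. So we may also arrange that $n_2\equiv1\pmod8$. All of the $n_k$ then lie in $\mathcal S$.
\end{proof}

The second deals with ramified places.

\begin{lem}\label{ramified}
Let $D$ be a $2$-group with a cyclic normal subgroup $I$ of order $e$ and index $f\le2$, and let $\sigma\in D$ generate $D/I$. Let $a$ and $q$ be odd integers, and assume that $e\mid q+1$ if $f=2$. Then the function
\[ H\mapsto\det\big(q^{-1}(a-(q+1)\sigma)\mid\Q[D/H]^I\big) \]
is negligible.
\end{lem}

\begin{proof}
Write $r(H)$ for the dimension of $\Q[D/H]^I$. We claim that $H\mapsto c^{r(H)}$ is negligible for each $c$ in $\Z_2^\times$. After changing $c$ by a square we may assume that it is an odd positive integer. Let $\tau$ generate $I$, and consider the unit $u:=1+\tau+\dots+\tau^{c-1}$ of $\Z_2[D]$. Its determinant on the permutation module of an $I$-orbit of length $l$ is
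\[ c\prod_{\zeta^l=1,\ \zeta\ne1}\frac{\zeta^c-1}{\zeta-1}=c. \]
There are $r(H)$ orbits in $D/H$, so $[u](H)=c^{r(H)}$. This proves the claim, and hence the lemma if $f=1$.

If $f=2$, then the given function is the product of $H\mapsto(a/q)^{r(H)}$ and $[u']$, where
\[ u':=1-\frac{q+1}{ae}\,\sigma\sum_{g\in I}g. \]
This element belongs to the local ring $\Z_2[D]$. Its augmentation $1-(q+1)/a$ is odd, and so it is a unit.
\end{proof}

\bigskip
\centerline{\bf Part II: Arithmetic}

\section{Field-theoretic preliminaries}\label{field}

\subsection{The hypotheses}\label{hyp}
We fix $E$, $L/K$ and $G$ as in the Introduction, and write $T$ for the $2$-adic Tate module of $E$. For a finite place $v$ of $K$ we choose a place $w$ of $L$ above $v$. We write $k_w$ for its residue field, $G_v$ and $I_v$ for its decomposition and inertia groups, and $e_v$ and $f_v$ for its ramification index and residue degree. We consider the following conditions.
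\begin{itemize}
\item[(A)] The image of $\Gal(\overline L/L)$ in $\mathrm{GL}(T)$ contains $\mathrm{SL}(T)$.
\item[(B)] The Tamagawa numbers of $E$ at the finite places of $L$ are odd, and $E(K_v)$ is connected for each real place $v$ of $K$.
\item[(C)] If $e_v$ is even, then $v\nmid2$, $E$ has good reduction at $v$ and $|E(k_w)|$ is odd.
\item[(D)] If $e_v$ is even, then either $f_v=1$, or $f_v=2$ and $\mathrm Nv\equiv-1\pmod{e_v}$.
\end{itemize}
Condition (A) implies that $E(L)[2]=0$. If (A), (B) and (C) hold for $L/K$, then they hold for $L/K'$ for each intermediate field $K'$.

\begin{remark}\label{auto}
If $G$ is an elementary abelian $2$-group, or is dihedral of order eight, then (C) implies (D). Indeed, the groups $I_v$ and $G_v/I_v$ are then both cyclic, which forces $f_v\le2$ whenever $e_v>1$. The congruence in (D) is clear if $e_v=2$. If $e_v=4$ and $f_v=2$, then $G_v$ is dihedral, so Frobenius inverts $I_v$ and $\mathrm Nv\equiv-1\pmod4$.
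\end{remark}

\begin{remark}
Let $E$ be a curve over $\Q$ with negative square-free minimal discriminant and surjective $2$-adic representation. Then (A), (B) and (C) hold for every Galois extension $L/\Q$ of $2$-power degree whose finite ramified primes $\ell$ are odd primes of good reduction with $|E(\mathbb F_\ell)|$ odd. Such primes have density $1/3$.
\end{remark}

\subsection{Auxiliary primes}
We fix a basis $t_1,t_2$ of $T$ and set $u_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $u_2=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. For $N\ge1$ we call a place $w$ of $L$ an \emph{$N$-prime} if it satisfies two conditions:
\begin{itemize}
\item it lies above an odd place of good reduction that splits completely in $L/K$;
\item some Frobenius element at $w$ acts on $E[2^N]$ as $u_1$ or $u_2$.
\end{itemize}
The Weil pairing then shows that $\mathrm Nw\equiv1\pmod{2^N}$.

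\begin{lem}\label{cheb}
Assume {\rm(A)}. Each non-zero class in $H^1(L,E[2])$ has non-zero localisation at infinitely many $N$-primes.
\end{lem}

\begin{proof}
Let $c$ be a cocycle that represents the class. By Chebotarev's theorem it is enough to find $g\in\Gal(\overline L/L)$ which acts on $T$ as some $u_i$ and satisfies $c(g)\notin(g-1)E[2]=\mathbb F_2t_i$. Suppose that there is no such $g$.

Let $\Delta$ be the inverse image of $\mathrm{SL}(T)$ in $\Gal(\overline L/L)$, and choose $g_i\in\Delta$ above $u_i$. If $k$ acts trivially on $T$, then the identity $c(g_ik)=c(g_i)+g_ic(k)$ shows that $c(k)\in\mathbb F_2t_1\cap\mathbb F_2t_2=0$. So the restriction of $c$ to $\Delta$ factors through $\mathrm{SL}(T)$.

The equation $c(u_i)=(u_i-1)x$ defines an affine line in $E[2]$ with direction $t_i$, and these two lines meet. Since $u_1$ and $u_2$ generate a dense subgroup of $\mathrm{SL}(T)$, the restriction of $c$ to $\Delta$ is a coboundary. But $\Delta$ is normal and $E[2]^\Delta=0$, so restriction to $\Delta$ is injective on $H^1(L,E[2])$. This is a contradiction.
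\end{proof}

Cup product and the Weil pairing give a perfect symmetric $\Z/2^N$-valued pairing $(\ ,\ )_w$ on $H^1(L_w,E[2^N])$. We write $H^1_{f,w}$ for the subgroup of unramified classes, which is its own annihilator, and $H^1_{s,w}$ for the quotient by this subgroup.

\begin{lem}\label{transverse}
Let $w$ be an $N$-prime. Then $H^1_{f,w}$ and $H^1_{s,w}$ are free of rank one over $\Z/2^N$, and $H^1_{f,w}$ has an isotropic direct complement $H^1_{t,w}$. The inclusion $E[2]\subseteq E[2^N]$ induces an injection on unramified classes.
\end{lem}

\begin{proof}
Let $u$ be the matrix of Frobenius, and set $A:=\ker(u-1)=\mathrm{im}(u-1)\subset E[2^N]$. Then $H^1_{f,w}\cong E[2^N]/A$, and $H^1_{s,w}$ is the group of homomorphisms from the inertia group to $A$. This gives the first and last assertions.

Let $H^1_{t,w}$ be the image of $H^1(L_w,A)=\Hom(\Gal(\overline{L_w}/L_w),A)$. It surjects onto $H^1_{s,w}$ because $\mathrm Nw\equiv1\pmod{2^N}$. Unramified homomorphisms map to zero because $A=\mathrm{im}(u-1)$. So $H^1_{t,w}$ is a complement to $H^1_{f,w}$. It is isotropic because the Weil pairing vanishes on $A\times A$.
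\end{proof}

\section{Selmer complexes}\label{selmer}

In this section $G$ is a $2$-group and we assume (A), (B) and (C). We set $R:=\Z_2[G]$ and write $\mathfrak m$ for its maximal ideal.

\subsection{The definition}
Let $S$ be a finite set of places of $K$ that contains all archimedean, $2$-adic, bad and ramified places. We set $L_v:=L\otimes_KK_v$.

For finite $v$, let $E(L_v)^\wedge$ be the pro-$2$ completion of $E(L_v)$. This is a cohomologically trivial $G$-module. Indeed, it vanishes by (C) if $v$ ramifies. If $v$ is unramified, then the group of points of the identity component of the N\'eron model is cohomologically trivial by Lang's theorem (cf.\ \cite[I.3.8]{Milne}), and it has odd index by (B).

We set $U_v:=E(L_v)^\wedge[-1]$. Since $H^0(L_v,T)=0$, the Kummer map defines a unique morphism $U_v\to\RG(L_v,T)$ in the derived category of $R$-modules.

For archimedean $v$ we set $U_v:=\RG(L_v,T)$. If $v$ is real, then (B) implies that $T$ is free over $\Z_2[\Gal(\C/\R)]$. So in all archimedean cases $U_v$ is a free $R$-module placed in degree $0$.

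The \emph{Selmer complex} $C$ is the mapping fibre of
\[ \RG(\mathcal O_{L,S},T)\oplus\bigoplus_{v\in S}U_v\to\bigoplus_{v\in S}\RG(L_v,T). \]
It is unchanged when $S$ is enlarged, and it lies in an exact triangle
\begin{equation}\label{triangle}
\RG_c(\mathcal O_{L,S},T)\to C\to\bigoplus_{v\in S}U_v\to\RG_c(\mathcal O_{L,S},T)[1].
\end{equation}
The first term is perfect over $R$ (see \cite{BF}), and hence so is $C$.

We set $C_N:=C\otimes^{\mathbb L}\Z/2^N$ and write $\Sel_N$ for the $2^N$-Selmer group of $E$ over $L$. By construction $H^0(C_N)=E(L)[2^N]=0$ and $H^1(C_N)=\Sel_N$.

Global duality \cite[I.4, II.3]{Milne} identifies $H^i_c(\mathcal O_{L,S},E[2^N])$, for $i\ge2$, with the dual of $H^{3-i}(\mathcal O_{L,S},E[2^N])$. Under this identification the maps from the local groups $H^1(L_v,E[2^N])$ are dual to localisation. The triangle (\ref{triangle}) therefore shows that $H^i(C_N)=0$ for $i\ge3$ and that
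\begin{equation}\label{dual}
H^2(C_N)\cong\Hom(\Sel_N,\Z/2^N).
\end{equation}
In the limit these isomorphisms give the duality pairing $H^1(C)\times H^2(C)\to\Z_2$, which is perfect after inverting $2$.

It follows that $C$ is represented by a complex $[P\xrightarrow{d}P']$ of free $R$-modules of the same rank $n$, in degrees $1$ and $2$. We choose this complex to be minimal, so that $d(P)\subseteq\mathfrak mP'$.

\subsection{The skew structure}

\begin{prop}\label{model}
The complex $[P\xrightarrow{d}P']$ has a skew structure that induces the duality pairing on $H^1(C)\times H^2(C)$.
\end{prop}

\begin{proof}
For each $N$ consider the set of perfect $G$-invariant pairings
\[ P/2^N\times P'/2^N\to\Z/2^N \]
that satisfy the skew-symmetry condition and agree modulo $2^N$ with the duality pairing on $H^1(C)\times P'$. These finite sets form an inverse system. So it is enough to show that each of them is non-empty. We fix $N$ and set $R_N:=R/2^N$.

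By minimality, $d$ kills the socle $(P/2^N)[\mathfrak m]$. Hence $\Sel_N[\mathfrak m]$ has dimension $n$ over $\mathbb F_2$. Since $E(L)[2]=0$, this socle identifies with a subspace of $H^1(L,E[2])$. By applying Lemma \ref{cheb} $n$ times, and then Lemma \ref{transverse}, we find $N$-primes above distinct places $v_1,\dots,v_n$ outside $S$ such that localisation at these primes is injective on $\Sel_N[\mathfrak m]$.

For $*\in\{f,s,t\}$ we write $Y_*$ for the direct sum of the groups $H^1_{*,w}$ over all places $w$ of $L$ above $v_1,\dots,v_n$. Each $Y_*$ is a free $R_N$-module of rank $n$. The localisation map $\Sel_N\to Y_f$ is injective, because it is injective on the socle.

We now enlarge $S$ to contain the places $v_i$. At $v_i$ the local condition for $C_N$ is the unramified one. Let $C'_N$ be the complex obtained by replacing it, for each $i$, with $\tau_{\le1}\RG(L_{v_i},E[2^N])$. There is then an exact triangle
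\[ C_N\to C'_N\to Y_s[-1]\to C_N[1]. \]
The group $M:=H^1(C'_N)$ consists of the classes in $H^1(L,E[2^N])$ that satisfy the Kummer condition away from the $v_i$.

Under (\ref{dual}), the connecting map $Y_s\to H^2(C_N)$ is dual, up to sign, to the injection $\Sel_N\to Y_f$. It is thus surjective, and so $C'_N\cong M[-1]$. Hence $M$ has finite projective dimension over the self-injective local ring $R_N$, and is therefore free. Its rank is $n$, since $H^1(C_N)$ and $H^2(C_N)$ have the same order.

The triangle now gives a quasi-isomorphism
\begin{equation}\label{qi}
[P/2^N\xrightarrow{d}P'/2^N]\to[M\xrightarrow{\delta}Y_s],
\end{equation}
where $\delta$ is localisation. The source is minimal and all four modules are free of rank $n$. So (\ref{qi}) is bijective modulo $\mathfrak m$, and hence is an isomorphism of complexes.

For $x\in M$ we write $x_f+x_t$ for its localisation in $Y_f\oplus Y_t$. The socles of $M$ and $\Sel_N$ both have dimension $n$, and so they coincide. The map $x\mapsto x_f$ is therefore injective on the socle of $M$. Hence it is an isomorphism $M\cong Y_f$. It follows that
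\[ \langle x,y\rangle:=\sum_w(x_f,y)_w\qquad(x\in M,\ y\in Y_s) \]
is a perfect $G$-invariant pairing. If $x\in\Sel_N$, then $x_t=0$. So, after changing its sign if necessary, this pairing induces (\ref{dual}).

Finally, let $x$ and $y$ belong to $M$. The sum of the local invariants of $x\cup y$ is zero. The terms away from the $v_i$ vanish because the Kummer images are isotropic. Since $Y_f$ and $Y_t$ are isotropic and the local pairings are symmetric, we obtain
\[ 0=\sum_w\big((x_f,y_t)_w+(y_f,x_t)_w\big). \]
Thus $\langle x,\delta y\rangle=-\langle y,\delta x\rangle$. Transporting the pairing through (\ref{qi}) completes the proof.
\end{proof}

\section{Equivariant Tamagawa numbers}\label{etn}

\subsection{The conjectures}
We assume from now on that $\sha(E/L)[2^\infty]$ is finite and that the functions $L(E,\chi,s)$, for $\chi\in\Irr(G)$, continue meromorphically to $s=1$. For each intermediate field $F$ we set
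\[ \sha_\an(F):=\frac{L^*(E/F,1)\,\sqrt{|d_F|}\;|E(F)_{\rm tor}|^2}{\Omega(E/F)\,\Reg(E/F)\,c(E/F)}. \]
Here $L^*$ denotes the leading term, $d_F$ the discriminant, $\Omega$ the archimedean N\'eron period and $c$ the product of the Tamagawa numbers at finite places.

The conjecture $\mathrm{BSD}(F)$ asserts that $L(E/F,s)$ vanishes at $s=1$ to order $\mathrm{rank}\,E(F)$, that $\sha(E/F)$ is finite and that $\sha_\an(F)=|\sha(E/F)|$. By a theorem of Cassels \cite{Cassels} it implies that $\sha_\an(F)$ is a square.

We write $T\Omega$ for the element $T\Omega(h^1(E_{/L})(1),\Z[G])$, whose vanishing is \cite[Conj.\ 4(iv)]{BF}. As in \cite[\S8]{BV}, each isomorphism $j:\C\cong\C_p$ gives a component $j_*(T\Omega)$ in $K_0(\Z_p[G],\C_p[G])$. The definition of this component needs only the finiteness of $\sha(E/L)[p^\infty]$, and $T\Omega$ vanishes if and only if all of its components do. We usually omit $j$ from the notation.

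We use two standard facts (see \cite[\S4]{BF} and \cite[\S3]{Ven}). First, $T\Omega$ is compatible with restriction to subgroups. Second, if $j_*(T\Omega)=\partial_G(t)$, then
\begin{equation}\label{classical}
t(1_H^G)\in\Z_p^\times\cdot\frac{\sha_\an(L^H)}{|\sha(E/L^H)[p^\infty]|}
\end{equation}
for every subgroup $H$. We take (\ref{classical}) to fix the sign convention for $T\Omega$.

\subsection{Statement of the results}

\begin{thm}\label{formula}
Let $G$ be a $2$-group and assume {\rm(A)--(D)}. Fix $j:\C\cong\C_2$ and write $j_*(T\Omega)=\partial_G(t)$. Then
\[ [t]\sim\big(H\mapsto\sha_\an(L^H)\big). \]
\end{thm}

Before proving this we derive its consequences.

\begin{thm}\label{main}
Assume {\rm(A)}, {\rm(B)} and {\rm(C)}, and assume that $\mathrm{BSD}(F)$ holds for every intermediate field $F$ of $L/K$.
\begin{itemize}
\item[(i)] If $G$ is $(\Z/2\Z)^2$, $(\Z/2\Z)^3$ or dihedral of order eight, then $T\Omega=0$.
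\item[(ii)] If $G$ is $S_4$ or $S_5$, then $j_*(T\Omega)=0$ for every $j:\C\cong\C_2$.
\item[(iii)] Let $G$ be a $2$-group of permutation type and assume {\rm(D)}. (This includes every multiquadratic extension.) Then for every $j:\C\cong\C_2$ one has $j_*(T\Omega)=\partial_G(x)$ with $x\in\prod_{\Irr(G)}(1+8\Z_2)$.
\end{itemize}
\end{thm}

\begin{proof}
In every case $G$ is of permutation type. So (\ref{classical}) shows that, for each prime $p$ and each $j$, one has $j_*(T\Omega)=\partial_G(t)$ with $t\in\prod_{\Irr(G)}\Z_p^\times$. If $p\nmid|G|$, then $\Z_p[G]$ is a product of matrix rings over $\Z_p$ and so $\partial_G(t)=0$.

Now let $p=2$. In cases (i) and (iii) condition (D) holds, by Remark \ref{auto} and by assumption respectively. Each $\sha_\an(L^H)$ is a square, so Theorem \ref{formula} shows that $[t]$ is negligible. Claims (iii) and (i) then follow from parts (i) and (ii) of Theorem \ref{exact}.

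In case (ii), a Sylow $2$-subgroup $G_2$ of $G$ is dihedral of order eight. Claim (i) for the extension $L/L^{G_2}$ shows that the restriction of $j_*(T\Omega)$ to $G_2$ vanishes. We conclude by Theorem \ref{exact}(iii).
\end{proof}

Conversely, if $T\Omega=0$, then (\ref{classical}) gives $\sha_\an(F)=\pm|\sha(E/F)|$ for every $F$. In case (i) the equivariant and classical leading term formulas are therefore equivalent, apart from these signs.

For biquadratic extensions one can describe the equivariant conjecture exactly, without assuming the classical one.

\begin{cor}
Let $G=(\Z/2\Z)^2$, assume {\rm(A)}, {\rm(B)} and {\rm(C)}, and fix $j:\C\cong\C_2$. For each intermediate field $F$ set $b_F:=\sha_\an(F)/|\sha(E/F)[2^\infty]|$. Then $j_*(T\Omega)=0$ if and only if every $b_F$ lies in $\Z_2^\times$ and $b_L\equiv1\pmod4$.
\end{cor}

\begin{proof}
By (\ref{classical}), the first condition is equivalent to $t\in\prod_{\Irr(G)}\Z_2^\times$, and so is necessary. Assume that it holds. By Remark \ref{four}, the value of any negligible function at the trivial subgroup lies in $2^\Z(1+4\Z_2)$. Theorem \ref{formula} therefore gives $[t](\{1\})\equiv b_L\pmod4$. A second application of Remark \ref{four} gives the result.
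\end{proof}

\subsection{An explicit representative}
In the rest of the article we assume the hypotheses of Theorem \ref{formula}. In particular, $L/K$ is tamely ramified.

Let $\mathcal E$ be the N\'eron model of $E$ over $\mathcal O_K$. By (C), its formation commutes with base change to each intermediate field. The module
\[ \mathfrak l:=\Lie(\mathcal E)\otimes_{\mathcal O_K}\mathcal O_L\otimes\Z_2 \]
is free over $R$, as is $U_\infty:=\bigoplus_{v\mid\infty}U_v$.

By definition, $j_*(T\Omega)$ compares the leading terms $L^*:=(L^*(E,\chi,1))_\chi$ with the determinant of $\RG_c(\mathcal O_{L,S},T)$. That determinant is trivialised over $\C_2[G]$ by means of the triangle (\ref{triangle}), global duality, the N\'eron--Tate pairing, the period map and the $2$-adic logarithm (see \cite[\S3]{BF} and \cite[\S3]{Ven}). All terms of (\ref{triangle}) are perfect over $R$. The additivity of Euler characteristics therefore allows us to take
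\begin{equation}\label{rep}
t=L^*\cdot\rho^{-1}\cdot\omega^{-1}\cdot\prod_{v\in S,\ v\nmid\infty}\ind_{G_v}^G(P_v\,m_v).
\end{equation}
The factors are as follows.
\begin{itemize}
\item The element $\rho$ represents the Euler characteristic of $C$ with respect to the duality pairing and the N\'eron--Tate pairing $h$, relative to $L$, on $H^1(C)=E(L)\otimes\Z_2$.
\item The element $\omega$ is the reduced norm of the period isomorphism $\C_2\otimes U_\infty\cong\C_2\otimes\mathfrak l$, computed with respect to $R$-bases.
\item The element $P_v\in K_1(\Q[G_v])$ is the inverse Euler factor at $v$, evaluated at $s=1$.
\item The element $m_v\in K_1(\Q_2[G_v])$ represents the Euler characteristic of the finite module $E(L_w)^\wedge$ if $v\nmid2$. If $v\mid 2$, then it represents the comparison, through the logarithm, of $E(L_w)^\wedge$ with the $w$-component of $\mathfrak l$. If $v$ is ramified, then $m_v=1$ by (C).
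\end{itemize}

\begin{remark}
The class of $[t]$ modulo negligible functions does not depend on the usual choices of normalisation. Replacing $\chi$ by its contragredient has no effect on permutation characters. Changing the sign of the duality or height pairing multiplies $[t]$ by the function $H\mapsto(-1)^{\mathrm{rank}\,E(L^H)}$. By Theorem \ref{skewdescent} and Proposition \ref{model} this function is $[-1]^n$, which is negligible. Finally, at unramified places we shall use only the fact that $P_v$ and $m_v$ belong to $K_1(\Q_2[G_v])$.
\end{remark}

\subsection{Periods}
For each ramified finite place $v$ let $\sigma_v\in G_v$ be a Frobenius element. For a representation $V_\chi$ of $G_v$ we set $y_v(\chi):=\det(-\sigma_v\mid V_\chi^{I_v})$. We then set $y:=\prod_v\ind_{G_v}^Gy_v$.

Let $a_1,\dots,a_m$ be a basis of $\mathcal O_L\otimes\Z_{(2)}$ over $\Z_{(2)}[G]$. Let $\iota_1,\dots,\iota_m$ be embeddings of $L$ in $\C$ that extend the distinct embeddings of $K$. We write $\alpha$ for the reduced norm of the resolvent matrix
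\[ \Big(\sum_{g\in G}\iota_k(ga_i)g^{-1}\Big)_{i,k}. \]
We also write $\tau(\chi)$ for the Galois Gauss sum of the induction of $\chi$ to $\Q$.

We use the following form of Taylor's theorem on tame extensions \cite{Taylor} (see also \cite[Ch.\ IV]{Fr} and \cite[Cor.\ 7.7]{BB}):
\begin{equation}\label{taylor}
\alpha\,\tau^{-1}\,y\ \text{ is the reduced norm of a unit of }\Z_2[G].
\end{equation}
The functional equation of the Dedekind zeta function gives
\begin{equation}\label{gauss}
\tau(1_H^G)=i^{r_2(L^H)}\sqrt{|d_{L^H}|},
\end{equation}
where $r_2$ denotes the number of complex places.

\begin{lem}\label{period}
One has $[\omega]\sim[y]\cdot\big(H\mapsto\Omega(E/L^H)/\sqrt{|d_{L^H}|}\big)$.
\end{lem}

\begin{proof}
Choose an invariant differential $\eta$ on $E$ that generates the N\'eron differentials at all places above $2$. Then
\[ \Omega(E/F)=r^{[F:K]}\prod_{w\mid\infty}\Omega_w, \]
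where $r\in\Z_{(2)}^\times$ is independent of $F$. Here $\Omega_w$ is the integral over $E(F_w)$ of $|\eta|$ if $w$ is real, and of $|\eta\wedge\overline\eta|$ if $w$ is complex. The function $H\mapsto r^{[G:H]}$ is $[r]$, and so is negligible.

We use $\eta$ and the elements $a_i$ to give a basis of $\mathfrak l$. The embeddings $\iota_k$ give a second basis of $\C_2\otimes\mathfrak l$, and the resolvent matrix relates the two. With respect to the second basis, the period map is block diagonal, with one block for each archimedean place $v$ of $K$. Hence $\omega=\alpha^{-1}\prod_{v\mid\infty}\omega_v$, where $\omega_v$ is the reduced norm of the block at $v$.

If $v$ is complex, then, up to elements of $G$, the block is the scalar matrix $\left(\begin{smallmatrix}z_1&z_2\\ \overline z_1&\overline z_2\end{smallmatrix}\right)$, where $z_1,z_2$ is a basis of the period lattice. So $[\omega_v]\sim(H\mapsto(i\Omega_v)^{[G:H]})$.

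If $v$ is real, then by (B) the period lattice has a basis of the form $z,\overline z$. The block is $z+\overline zc_v$, where $c_v\in G$ is complex conjugation at $v$. Let $d^{\pm}$ be the dimensions of the eigenspaces of $c_v$ on $\Q[G/H]$. Then $L^H$ has $d^+-d^-$ real places and $d^-$ complex places above $v$, with respective periods $|z+\overline z|$ and $|z+\overline z|\,|z-\overline z|$. On the other hand,
\[ [\omega_v](H)=(z+\overline z)^{d^+}(z-\overline z)^{d^-}. \]
The functions $(-1)^{d^-}$ and $(-1)^{d^+}$ are $[c_v]$ and $[-c_v]$, which are negligible. So $[\omega_v]\sim(H\mapsto i^{d^-}\prod_{w\mid v}\Omega_w)$.

Taking the product over $v$ we obtain
\[ [\omega]\sim[\alpha]^{-1}\cdot\big(H\mapsto i^{r_2(L^H)}\Omega(E/L^H)\big). \]
The lemma now follows from (\ref{taylor}) and (\ref{gauss}).
\end{proof}

\subsection{The proof of Theorem \ref{formula}}
We evaluate the remaining factors of (\ref{rep}).

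By Proposition \ref{model} we may apply Theorem \ref{skewdescent} to $C$. The restriction of $|H|^{-1}h$ to $E(L^H)$ is the N\'eron--Tate pairing relative to $L^H$. Hence
\begin{equation}\label{one}
[\rho]\sim\big(H\mapsto\Reg(E/L^H)\big).
\end{equation}

Let $v$ be an unramified finite place in $S$. Then $G_v$ is cyclic, so Lemma \ref{cyclic}(i) gives
\begin{equation}\label{two}
[P_vm_v]\sim1.
\end{equation}
Let $\Phi_v$ be the group of $k_w$-points of the component group of $\mathcal E$ at $v$. The product of the Tamagawa numbers at the places of $L^H$ above $v$ is the value at $H$ of the function induced from $H'\mapsto|\Phi_v^{H'}|$. By (B) and Lemma \ref{cyclic}(ii) this function is negligible. Since $E$ has good reduction at the ramified places, it follows that
\begin{equation}\label{three}
\big(H\mapsto c(E/L^H)\big)\sim1.
\end{equation}

Now let $v$ be ramified. We set $q:=\mathrm Nv$ and write $a$ for the trace of Frobenius of $E$ at $v$. By (C), both $q$ and $a$ are odd and $I_v$ is cyclic. By (D), the element $\sigma_v^2$ lies in $I_v$. Therefore
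\[ \frac{P_v(\chi)}{y_v(\chi)}=\frac{\det(1-aq^{-1}\sigma_v+q^{-1}\sigma_v^2\mid V_\chi^{I_v})}{\det(-\sigma_v\mid V_\chi^{I_v})}=\det\big(q^{-1}(a-(q+1)\sigma_v)\mid V_\chi^{I_v}\big). \]
Since $m_v=1$, Lemma \ref{ramified} gives
\begin{equation}\label{fourth}
[P_vm_v]\sim[y_v].
\end{equation}

We substitute (\ref{one}), (\ref{two}), (\ref{fourth}) and Lemma \ref{period} into (\ref{rep}). The two occurrences of $[y]$ cancel, and $[L^*](H)=L^*(E/L^H,1)$ by Artin formalism. Thus
\[ [t]\sim\left(H\mapsto\frac{L^*(E/L^H,1)\,\sqrt{|d_{L^H}|}}{\Omega(E/L^H)\,\Reg(E/L^H)}\right). \]
The right hand side is $H\mapsto\sha_\an(L^H)\,c(E/L^H)\,|E(L^H)_{\rm tor}|^{-2}$. In view of (\ref{three}), this proves the theorem. \qed

\end{document}
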